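\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\def\cc{{\curvearrowright}}

\begin{document}
\title{Every countably infinite group has a free action\\ with zero naive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowen proved that the generic measure-preserving action of a countably infinite group has zero Rokhlin entropy. He asked whether every such group has even one essentially free action with zero naive entropy, the strongest of his notions of determinism. We show that it does. In fact it has continuum many, which are pairwise disjoint and mixing of all orders. The proof uses a dichotomy for product sets, Petridis' lemma, and a tower of random linear codes in which the randomness that selects each code is compressed by the later ones.
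\end{abstract}

\tableofcontents

\section{Introduction}

For actions of the integers, zero entropy is a robust notion of determinism. It passes to factors and self-joinings, and it is equivalent to disjointness from Bernoulli shifts. For nonamenable groups, zero Rokhlin entropy is much weaker. Bowen \cite{bowen} proved that it is generic, but he did so by showing that every free ergodic action, Bernoulli shifts included, is a factor of a zero entropy action.

A notion that does behave well is zero naive entropy. The {\bf naive entropy} of a probability-measure-preserving (pmp) action $\Ga \cc (X,\mu)$ is
$$\sup_\cP \inf_W |W|^{-1} H_\mu\Big(\bigvee_{w\in W} w^{-1}\cP\Big),$$
where $\cP$ ranges over partitions of finite Shannon entropy and $W$ over nonempty finite subsets of $\Ga$. It equals the classical entropy if $\Ga$ is amenable, and it is $0$ or $\infty$ otherwise. Its vanishing passes to factors, self-joinings and inverse limits \cite[\S 7]{bowen}.

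The difficulty is to find examples. The known ones come from special features of the group, such as amenability, finite quotients, or a distal action together with an element of infinite order \cite{bowen, burton}. An arbitrary group may be simple, torsion and nonsofic, with no infinite amenable subgroup. Bowen \cite[\S\S 1.1, 9]{bowen} left open whether every group has an essentially free action with zero naive entropy. Our first result answers this.

\begin{thm}\label{thm:main}
Every countably infinite group has an essentially free pmp action that has zero naive entropy and is mixing of all orders.
\end{thm}

For amenable groups, free mixing actions of zero entropy were constructed by Danilenko \cite{danilenko}, answering a question of Rudolph. We obtain Theorem \ref{thm:main} by Baire category, in a space of mixing actions built for the purpose. The argument gives much more than one example. Recall that two actions are {\bf disjoint} if their only joining is the product.

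\begin{thm}\label{thm:disjoint}
Every countably infinite group $\Ga$ has continuum many pairwise disjoint actions with the properties in Theorem \ref{thm:main}. Every pmp action of $\Ga$ on a standard probability space is disjoint from all but countably many of them.
\end{thm}

For $\Ga=\mathbb{Z}$, del Junco \cite{deljunco} showed that disjointness from a given ergodic transformation is generic. For arbitrary groups, continuum many pairwise disjoint free minimal flows were constructed by Glasner, Tsankov, Weiss and Zucker \cite{gtwz}. Theorem \ref{thm:disjoint} is a measure-preserving counterpart.

The proof divides according to how small a product set $WFV$ can be compared with $|W||V|$, when $F$ is fixed. If it can be very small, then the iid process is approximated by factors of sparse iid processes with little entropy on $WF$. This case is short.

Otherwise, an extremal argument produces a finite set $Y$ such that, in \emph{every} union of left translates of $Y$, most points are far from all the others. We attach a block of bits to each point and impose a linear code on each translate of $Y$. We use nearly as many parity checks as Hall's condition allows, which leaves almost no entropy on a suitable finite set. The checks could conspire to kill the whole process. To prevent this we choose the code at each site at random and discard a few sites. The resulting relations satisfy a linear isoperimetric inequality, much as in small cancellation theory.

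The random choice of codes has entropy of its own, so it must be compressed at the next stage. This threatens the probabilistic estimate that the choice was meant to provide. The conflict is resolved by geometry: the estimate needs randomness only on \emph{connected} sets, whereas the later codes remove it only from \emph{scattered} sets.

Several ingredients have earlier sources. Our product set condition is a variant, with a logarithm, of Slutsky's criterion for fixed price one \cite{slutsky}. The extremal argument rests on a lemma of Petridis \cite{petridis}. Bartholdi \cite{bartholdi} used nonamenability to place more independent linear conditions than variables on each site. Our codes are drawn from small-bias spaces in the sense of Naor and Naor \cite{naor}. The metric in our category argument is a multiple-mixing variant of the leash metric on mixing actions \cite{tikhonov}.

\subsection{Other strengthenings of zero entropy}

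Bowen \cite[\S 8]{bowen} lists five strengthenings of zero entropy. Two of them are disjointness from all Bernoulli shifts and {\bf completely zero entropy}, which means that all essentially free factors have zero Rokhlin entropy. He proves that zero naive entropy implies the other four, assuming soficity for these two. That assumption is easily removed (Lemma \ref{lem:disjoint}), and we obtain the following.

\begin{cor}\label{cor:bernoulli}
Every countably infinite group has an essentially free mixing action that is disjoint from all Bernoulli shifts and has completely zero entropy.
\end{cor}

As far as we know, it was not known that every countably infinite group has a free ergodic action without a nontrivial Bernoulli factor. We make no claim that zero naive entropy is generic in the space of \emph{all} actions.

\subsection{Organization}
\S \ref{sec:prelim} fixes notation and defines flexible families of measures. \S \ref{sec:products} proves the dichotomy for product sets. \S \ref{sec:small} builds a flexible family for groups with small products. \S \ref{sec:codes} constructs the random codes, \S \ref{sec:towers} stacks them into towers, and \S \ref{sec:large} shows that the towers give a flexible family for all other groups. \S \ref{sec:generic} deduces the results above. \S \ref{sec:weak} contains an application to weak containment.

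\section{Preliminaries}\label{sec:prelim}

Throughout, $\Ga$ is a countably infinite group, $\F$ is the field with two elements, $[d]=\{1,\dots,d\}$, and logarithms have base 2. We put $X=(\F^\N)^\Ga=\F^{\Ga\times\N}$, with the action $(gx)(f)=x(g^{-1}f)$. The space of invariant Borel probability measures on $X$ is $\Prob_\Ga(X)$. Elements of $\Ga$ are also called {\bf sites}. We write $x_S$ for the restriction of $x$ to a set $S$ of sites, and $x_{S,d}$ for its restriction to $S\times[d]$.

Fix finite sets $1_\Ga\in K_1\subset K_2\subset\cdots$ with union $\Ga$, and put
$$h_k(\mu)=\inf_W |W|^{-1}H_\mu(x_{WK_k,k}).$$
This is the naive entropy of the partition given by $x_{K_k,k}$. It increases with $k$ and is weak* upper semicontinuous in $\mu$. The action $\Ga\cc(X,\mu)$ has zero naive entropy if and only if $h_k(\mu)=0$ for all $k$ \cite[\S 9]{bowen}.

Let $B\subset\Ga$ be finite and symmetric with $1_\Ga\in B$. A set $W$ is {\bf $B$-separated} if $w^{-1}w'\notin B$ for distinct $w,w'\in W$. A set is {\bf $B$-connected} if it is connected in the graph with edges $\{g,gb\}$, $b \in B$. An invariant measure on $X$, or on a finite power of $X$, is {\bf uniformly mixing} if for all finite $F\subset\Ga$, $d\in\N$ and $\eps>0$ there is $B$ such that
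$$H(x_{WF,d})\ge |W|\big(H(x_{F,d})-\eps\big)\quad\text{for all finite $B$-separated $W$.}$$
By Pinsker's inequality this implies mixing of all orders. The defect $\sum_w H(V_w)-H((V_w)_w)$ does not increase when each $V_w$ is replaced by a function of it. So to verify uniform mixing we may replace $x_{F,d}$ by any finer observable depending on finitely many bits.

\begin{lem}\label{lem:disjoint}
Let $\nu\in\Prob_\Ga(X)$ be uniformly mixing, $k\in\N$ and $\eps>0$. There is $\delta>0$ such that, if $h_k(\mu)<\delta$ and $(x,y)$ is any joining of $\mu$ and $\nu$, then the mutual information $I(x_{K_k,k};y_{K_k,k})$ is at most $2\eps$. In particular, if $\mu$ has zero naive entropy then it is disjoint from $\nu$.
\end{lem}

\begin{proof}
Write $K=K_k$. Take $B$ from the uniform mixing of $\nu$ and put $\delta=\eps/|B|$. Choose $W$ with $H(x_{WK,k})\le\delta|W|$, and a maximal $B$-separated subset $W'\subset W$. Then $|W'|\ge |W|/|B|$, so
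$$\eps|W'|\ge I(x_{W'K,k};y_{W'K,k})\ge |W'|\big(H(y_{K,k})-\eps\big)-|W'|\,H(y_{K,k}\mid x_{K,k}).\qedhere$$
\end{proof}

Let $\Delta_m(\mu,\nu)$ be the supremum, over \emph{all} sets $S$ of at most $m$ sites, of the total variation distance between the laws of $x_S$ under $\mu$ and $\nu$. Then $\Delta=\sum_m2^{-m}\Delta_m$ is a complete metric on $\Prob_\Ga(X)$, and its topology is finer than the weak* topology.

\begin{defn}
A nonempty countable family $\cC\subset\Prob_\Ga(X)$ is {\bf flexible} if
\begin{enumerate}
\item every $\mu\in\cC$ is uniformly mixing, and $\mu\{x(g)=x(1_\Ga)\}=0$ for $g\ne1_\Ga$;
\item for all $\mu\in\cC$, $k,m\in\N$ and $\delta>0$ there is $\mu'\in\cC$ with $\Delta_m(\mu,\mu')\le\delta$ and $h_k(\mu')\le\delta$.
\end{enumerate}
\end{defn}

Most of the paper is devoted to proving that flexible families exist.

\section{Product sets}\label{sec:products}

In this section $F,U,V,W,Y$ are nonempty finite subsets of $\Ga$.

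\begin{defn}
The group $\Ga$ has {\bf small products} if for all $F$ and $\eps>0$ there are $W,V$ with
$$|WFV|\log(2|V|)\le\eps|W||V|.$$
Otherwise it has {\bf large products}. This means that there are $F$ and $c>0$ such that
\begin{equation}\label{eq:large}
|WFV|\ge \frac{c|W||V|}{\log(2|V|)}\quad\text{for all }W,V.
\end{equation}
\end{defn}

A group with an infinite amenable normal subgroup $A$ has small products. Indeed, take $V\subset A$ large and put $V'=\bigcup_{f\in F}fVf^{-1}$. Choose $W\subset A$ with $|WV'|\le2|W|$. Then $|WFV|\le|WV'F|\le2|F||W|$.

Let $N$ be the set of elements of $\Ga$ with finite conjugacy class. It is a normal subgroup, and it is amenable because its finitely generated subgroups are virtually abelian. So $N$ is finite when $\Ga$ has large products. Define
$$\beta(Y)=\inf_U |UY|/|U|.$$

\begin{lem}[Petridis \cite{petridis}]\label{lem:petridis}
If $|WY|/|W|\le|W'Y|/|W'|$ for all nonempty $W'\subset W$, then $|UWY|\le (|WY|/|W|)\,|UW|$ for all $U$.
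\end{lem}

\begin{prop}\label{prop:sep}
Suppose $\Ga$ has large products. Let $B\subset\Ga\setminus N$ be finite and $\eps>0$. There are arbitrarily large finite sets $Y$ such that $YN=Y$, $\beta(Y)\ge|Y|^{3/4}$, and
$$\#\{z\in UY:~zB\cap UY\ne\emptyset\}\le\eps|UY|\quad\text{for every }U.$$
\end{prop}

\begin{proof}
Fix $F$ and $c$ as in \eqref{eq:large}, and $\delta\in(0,1)$ with $4\delta|B|\le\eps$. Let $r_k$ be the infimum of $|WFV|/(|W||V|)$ over all $W$ and all $V$ with $|V|=2^k$. Since $r_k\ge c/(k+1)$, this sequence does not decay exponentially. So there are arbitrarily large $k$ with $r_{k+1}\ge(1-\delta)r_k$. For such a $k$, choose $W,V$ with $|V|=2^k$ and
$$|WFV|\le(1+\delta)r_k|W||V|.$$
We make two adjustments that preserve this inequality. First, replace $W$ by a nonempty subset $W'$ minimizing $|W'FV|/|W'|$. Second, replace $V$ by a right translate $Vg$ such that $g^{-1}V^{-1}Vg$ misses $B$. This is possible because the forbidden $g$ form finitely many cosets of centralizers of elements of $B$. These centralizers have infinite index, so by Neumann's lemma \cite{neumann} the cosets do not cover $\Ga$. Now $V\cap Vb=\emptyset$ for all $b\in B$.

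Put $Y_0=WFV$, and let $Z=UY_0$ for some $U$. Lemma \ref{lem:petridis} gives $|Z|\le(1+\delta)r_k|V||UW|$. For $b\in B$, the set $V\cup Vb$ has size $2^{k+1}$, so
$$|Z\cup Zb|=|(UW)F(V\cup Vb)|\ge2r_{k+1}|V||UW|\ge(2-4\delta)|Z|.$$
Hence at most $4\delta|Z|$ points $z\in Z$ have $zb\in Z$. Summing over $b$ proves the displayed property for $Y_0$.

Finally put $Y=NFY_0$. Then $YN=Y$, and $Y$ inherits that property because $UY=(UNF)Y_0$. By \eqref{eq:large}, $\beta(Y)\ge c|Y_0|/\log(2|Y_0|)$. Since $2^k\le|Y_0|\le|Y|\le|N||F||Y_0|$, we have $\beta(Y)\ge|Y|^{3/4}$ for large $k$.
\end{proof}

\section{Groups with small products}\label{sec:small}

A {\bf block factor} is the image of a uniform iid process, with values in some $\F^a$, under an equivariant map with finite range of dependence.

\begin{lem}\label{lem:sparse}
Suppose $\Ga$ has small products. Let $a,m\in\N$, $\delta>0$, and let $F\subset\Ga$ be nonempty and finite. There are an $\F^a$-valued block factor $u'$ and a nonempty finite set $W$ such that $H(u'_{WF})\le\delta|W|$, and the law of $u'_S$ is within $\delta$ of uniform whenever $|S|\le m$.
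\end{lem}

\begin{proof}
Fix $T\ge1$ with $me^{-T/2}\le\delta$. For a small $\eps>0$, choose $W,V_0$ with $|WFV_0|\log(2|V_0|)\le\eps|W||V_0|$. Since $|WFV_0|\ge|W|$, the set $V_0$ is large when $\eps$ is small.

Let $V\subset V_0$ contain each point independently with probability $q=1/(8m)$. By the bounded differences inequality and a union bound over $g\in V_0V_0^{-1}$, we can arrange that $|V|\ge q|V_0|/2$ and $|V\cap gV|\le2q^2|V_0|$ for all $g\neq 1_\Ga$. Then $|V\cap gV|\le|V|/(2m)$. So if $|S|\le m$ and $s\in S$, at least half of the points of $sV$ lie in no other $s'V$ with $s' \in S$. Call these points private to $s$.

Let $p\in[T/|V|,2T/|V|)$ be a power of $1/2$. Declare sites active independently with probability $p$. Let $\zeta(z)\in\F^a$ be uniform at active sites, independently, and zero elsewhere. Put
$$u'(g)=\sum_{v\in V}\zeta(gv).$$
With probability at least $1-me^{-T/2}$, every $s\in S$ has an active private point. Conditionally on any such set of active sites, $u'_S$ is uniform.

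Also $H(\zeta(1_\Ga))\le p(a+\log(e/p))\le p(a+2)\log(2|V_0|)$ and $p\le32mT/|V_0|$. Therefore
$$H(u'_{WF})\le|WFV_0|\,H(\zeta(1_\Ga))\le32mT(a+2)\,\eps|W|,$$
which is at most $\delta|W|$ for small $\eps$.
\end{proof}

\begin{prop}\label{prop:small}
Suppose $\Ga$ has small products. Let $\cC$ consist of the measures under which, for some $n$, the process $x_{\Ga,n}$ is a block factor and the remaining bits are iid uniform and independent of it. Then $\cC$ is flexible.
\end{prop}

\begin{proof}
The family is countable. Its members are finitely dependent, and so uniformly mixing. The remaining bits ensure that $x(g)\ne x(1_\Ga)$ almost surely when $g\neq 1_\Ga$.

Let $\mu\in\cC$ and let $k,m,\delta$ be given. By absorbing finitely many bits into the underlying iid process $u$, we may assume $n\ge k$. Suppose the first $n$ bits of $x(g)$ are computed from $u_{gF'}$. Apply Lemma \ref{lem:sparse} with $m|F'|$ in place of $m$ and with $F=K_kF'$. Replacing $u$ by $u'$ gives the required measure $\mu'$.
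\end{proof}

\section{Random codes on translates of a finite set}\label{sec:codes}

For $v\in\F^Y$ and $u\in\Ga$, let $uv$ be the translate of $v$ to $uY$, extended by zero. The {\bf weight} of a vector is the number of sites at which it is nonzero.

\begin{prop}\label{prop:code}
For every $\theta\in(0,1/2)$ there is $\eta\in(0,1)$ with the following property. Let $Y\subset\Ga$ be a sufficiently large finite set with $\beta:=\beta(Y)\ge|Y|^{3/4}$. Put $R=\lfloor(1-\theta)\beta\rfloor$ and $s=\lceil3\beta\rceil$. Then there are linear maps $A_\omega:\F^R\to\F^Y$, indexed by {\bf colors} $\omega\in\F^s$, such that the following holds.

Call a coloring $\omega:U\to\F^s$ of a nonempty finite set $U\subset\Ga$ {\bf bad} if there are nonzero vectors $a_u\in\F^R$ $(u \in U)$ for which
$$v=\sum_{u\in U}uA_{\omega(u)}a_u$$
has weight less than $\eta|UY|$. Then for every $U$, a uniformly random coloring of $U$ is bad with probability at most $|Y|^{-10|U|}$.
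\end{prop}

The point is that $\eta$ does not depend on $Y$, and that a color has only $O(\beta)$ bits. We include $\beta\ge16/\theta$ in the meaning of ``sufficiently large''.

\begin{proof}
{\bf Step 1: the maps.} We choose the $A_\omega$ so that
\begin{equation}\label{eq:bias}
\big|\E_\omega(-1)^{\langle\chi,A_\omega a\rangle}\big|\le2^{-\beta}\quad\text{for all nonzero }\chi\in\F^Y,~a\in\F^R.
\end{equation}
If the $2^s$ maps are independent and uniform, then by Hoeffding's inequality each of the at most $4^{|Y|}$ conditions fails with probability at most $2\exp(-2^{\beta-1})$. So such maps exist.

{\bf Step 2: one scale.} We claim that there is $\eta_0\in(0,1)$, depending only on $\theta$, with the following property. Let $E,T\subset\Ga$ be finite and $\lambda\ge\beta$. Suppose that $|E'Y\cap T|\ge\lambda|E'|$ for all $E'\subset E$. Fix $v_0\in\F^T$ and nonzero vectors $a_u$ for $u \in E$. Color $E$ uniformly at random, and let $w$ be the weight on $T$ of $v_0+\sum_{u\in E}uA_{\omega(u)}a_u$. Then
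\begin{equation}\label{eq:scale}
\PP(w\le\eta_0\lambda|E|)\le2^{-(1-\theta/4)\beta|E|}.
\end{equation}

Define $q$ by $(1-q)^\lambda=2^{-(1-\theta/8)\beta}$. Then $q\le1-2^{-(1-\theta/8)}<1/2$. So there is $\gamma\ge1$, depending only on $\theta$, with $1-2q\ge(1-q)^\gamma\ge2^{-\gamma\beta/\lambda}$. Let $\chi\in\F^T$ have independent coordinates, each equal to 1 with probability $q$. For a vector $v'\in\F^T$ of weight $w$ we have $(1-2q)^w=\E_\chi(-1)^{\langle\chi,v'\rangle}$. Average over the colors, use \eqref{eq:bias}, and sum over the possible sets $E'$ of $u\in E$ for which $\chi$ vanishes on $uY\cap T$. This gives
$$\E(1-2q)^w\le\sum_{E'\subset E}(1-q)^{\lambda|E'|}2^{-\beta|E\setminus E'|}\le\big(2\cdot2^{-(1-\theta/8)\beta}\big)^{|E|}.$$
Markov's inequality yields \eqref{eq:scale} with $\eta_0=\theta/(16\gamma)$.

{\bf Step 3: all scales.} Put $U_0=\emptyset$. For $k\ge1$, let $U_k$ minimize $|U'Y|-2^k\beta|U'|$ among the sets $U'$ with $U_{k-1}\subset U'\subset U$. Put $n_k=|U\setminus U_k|$. By minimality, and by the definition of $\beta$ when $k=0$,
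\begin{align}
|E'Y\setminus U_kY|&\ge2^k\beta|E'|\quad\text{for all }E'\subset U\setminus U_k,\label{eq:hall}\\
|U_{k+1}Y\setminus U_kY|&\le2^{k+1}\beta n_k.\notag
\end{align}
In particular $n_k=0$ when $2^k\beta>|Y|$. The sum $\Sigma=\sum_{k\ge0}2^k\beta n_k$ satisfies $\Sigma\ge|UY|/2$ and $\Sigma\ge\beta|U|$.

Fix an integer $t$ with $2^t\ge16/\theta$. Call $k$ {\bf relevant} if
$$n_{k+t}\le\theta n_k/4\quad\text{and}\quad n_k\ge\frac{\beta|U|}{8|Y|}.$$
The indices violating the first condition contribute at most $(4/\theta)2^{-t}\Sigma\le\Sigma/4$ to $\Sigma$. Those violating the second contribute at most $\beta|U|/4\le\Sigma/4$. So the relevant indices contribute at least $|UY|/4$.

For relevant $k$, put $E_k=U_{k+t}\setminus U_k$ and $T_k=U_{k+t}Y\setminus U_kY$. Then $|E_k|\ge(1-\theta/4)n_k$. The restriction of $v$ to $T_k$ does not involve the $a_u$ with $u\in U_k$. Condition on the colors outside $E_k$. By \eqref{eq:hall} we may apply \eqref{eq:scale} with $\lambda=2^k\beta$. Take a union bound over the at most $2^{Rn_k}$ choices of $(a_u)_{u\notin U_k}$. Outside an event of probability at most
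$$2^{(1-\theta)\beta n_k-(1-\theta/4)^2\beta n_k}\le2^{-\theta\beta n_k/2}\le2^{-\theta|Y|^{1/2}|U|/16},$$
every choice of nonzero vectors $a_u$ gives $v$ weight at least $\eta_02^k\beta n_k/2$ on $T_k$.

There are at most $1+\log|Y|$ relevant indices. So for large $Y$ the exceptional events have total probability at most $|Y|^{-10|U|}$. Each site lies in at most $t$ of the sets $T_k$. Hence outside these events $v$ has weight at least $\eta|UY|$, where $\eta=\eta_0/(8t)$.
\end{proof}

Given a coloring $\omega:\Ga\to\F^s$, call a site {\bf discarded} if it lies in a finite $YY^{-1}$-connected set on which $\omega$ is bad. Call it {\bf kept} otherwise. For $D\in\N$ we let $A_\omega$ act on $\F^R\otimes\F^D$ through the first factor, with values in $(\F^D)^Y$.

\begin{lem}\label{lem:kept}
\begin{enumerate}
\item If $U$ is a finite set of kept sites and the vectors $a_u\in\F^R\otimes\F^D$ are nonzero, then $\sum_{u\in U}uA_{\omega(u)}a_u$ has weight at least $\eta|UY|/2$.
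\item Suppose $\omega$ is random, and that on each finite $YY^{-1}$-connected set $U$ its law is at most $2^{|U|}$ times the uniform law. Then a given site lies in a bad $YY^{-1}$-connected set of size at least $p$ with probability at most $|Y|^{-p}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $D=1$ then the weight is at least $\eta|UY|$, because the components $U'$ of $U$ are not bad and the sets $U'Y$ are disjoint. In general, apply a uniformly random linear functional to the factor $\F^D$. Each $a_u$ remains nonzero with probability at least $1/2$. So for some functional the surviving sites $U''$ satisfy $|U''Y|\ge|UY|/2$, and the case $D=1$ applies.

(2) At most $(e|Y|^2)^k\le|Y|^{3k}$ connected sets of size $k$ contain a given site. The probability is therefore at most $\sum_{k\ge p}(2|Y|^{-7})^k\le|Y|^{-p}$.
\end{proof}

\section{Towers of codes}\label{sec:towers}

In this section and the next, $\Ga$ has large products. Let $M$ be the space of finitely supported functions $\Ga\times\N\to\F$, paired with $X$ in the usual way. For $r\in M$, let $\supp r\subset\Ga$ be the set of sites at which $r$ is nonzero, and put $|r|=|\supp r|$. Let $M[S]$ be the subspace of elements supported on $S$, and $M[S,d]$ the subspace of elements supported on $S\times[d]$. If $G\subset \Ga$ is finite and symmetric with $1_\Ga\in G$, then $r$ is {\bf $G$-small} if $g^{-1}g'\in G$ for all $g,g'\in\supp r$.

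The following two observations will each be used twice.

\begin{lem}\label{lem:cross}
Let $J\le M$ be a subspace, and let $r=\sum_ir_i$ where the $r_i\in J$ are $G$-small. Suppose the restriction of $r$ to $gG^\ell$ is supported on $gG$ and does not belong to $J$. Then at least $\ell-1$ of the $r_i$ are nonzero and supported on $gG^\ell$.
\end{lem}

\begin{proof}
Let $1\le t<\ell$. Some $\supp r_i$ meets both $gG^t$ and its complement. Otherwise the restriction of $r$ to $gG^t$ would be a sum of some of the $r_i$, and so would lie in $J$. Such a support lies in $gG^{t+1}\setminus gG^{t-1}$. Therefore different values of $t$ give different indices $i$.
\end{proof}

\begin{lem}\label{lem:dim}
Let $L$ be a finite-dimensional subspace of a direct sum of $\F$-vector spaces, each of dimension at most $D$. If every element of $L$ has at most $m$ nonzero components, then $\dim L\le2mD$.
\end{lem}

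\begin{proof}
A component that is not identically zero on $L$ is nonzero on at least half of $L$. So there are at most $2m$ such components.
\end{proof}

\subsection{The construction}

A {\bf tower of height $n$} consists of levels $1,\dots,n$, each given by finitely much data. It acts on {\bf fields} $c_0,\dots,c_n\in X$. For $0\le j\le n$ it determines a subspace $J_{j,n}\le M$, the space of relations imposed on $c_j$. This subspace is an equivariant Borel function of $c_{j+1},\dots,c_n$, and $J_{n,n}=0$. It is spanned by {\bf elementary relations} of levels $j+1,\dots,n$. We will prove inductively that there is a constant $C_n\ge1$ such that, for all $j$ and all values of the fields,
\begin{equation}\label{eq:iso}
\text{every $r\in J_{j,n}$ is a sum of at most $C_n|r|$ elementary relations in $J_{j,n}$.}
\end{equation}
The tower of height $0$ is empty, and $C_0=1$.

Suppose a tower of height $n-1$ satisfying \eqref{eq:iso} is given. The data of level $n$ are chosen in the following order.

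\begin{enumerate}
\item Choose $d\in\N$ so large that the lower levels involve only the first $d$ bits at each site of each field. Choose finite {\bf windows} $1_\Ga\in F_0\subset\dots\subset F_{n-1}=F$ with $NF_j=F_j$, and put $D=d|F|$. Choose $b\in\N$ and a rational $\theta\in(0,1/2)$. Let $\eta$ be given by Proposition \ref{prop:code}.
\item Choose a finite symmetric set $G\supset F$ such that all elementary relations of lower levels are $G$-small. We also require that $G$ contain $Y'(Y')^{-1}$ for the set $Y'$ of each lower level. Choose an integer $\ell\ge2$ with
$$\kappa:=\frac{C_{n-1}}{\ell-1}\le\frac{2^{-n}\eta}{32|N|D}.$$
\item Choose $Y$ by Proposition \ref{prop:sep}, with $B=G^{4\ell}\setminus N$ and $\eps=\eta/4$. Take it large enough for Proposition \ref{prop:code}, which supplies $\beta,R,s$ and the maps $A_\omega$. We also require that the {\bf threshold}
$$\tau:=\frac{\eta\beta}{12|N|}$$
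exceed $|G^{2\ell}|+2$.
\end{enumerate}
The threshold can be made arbitrarily large without changing the choices in (1) and (2).

The field $c_n$ selects the codes of level $n$. The first $s$ bits of $c_n(g)$ form the color $\omega(g)$, and the colors determine which sites are kept. The next $b$ bits form the {\bf label} of $g$. A site $z$ is {\bf marked} if its label is lexicographically smaller than the label of every other point of $zN$. So each coset of $N$ has at most one marked site. (If $N$ is trivial then all sites are marked.)

Fix $j<n$. For $z\in\Ga$ we define a linear map $\sigma_z:\F^D\to M[zF_j]$ by listing the images of the standard basis. If $z$ is marked, run through the coordinate vectors of $M[zF_j,d]$, in the translate by $z$ of a fixed order on $F_j\times[d]$. List those that are not in the span of $J_{j,n-1}$ and their predecessors. Then complete the list to length $D$ with the coordinate vectors at $(z,d+1),(z,d+2),\dots$. If $z$ is not marked, use only these last vectors. Thus $\sigma_z$ is determined by the mark at $z$ and by $J_{j,n-1}\cap M[zF_j]$. Since $J_{j,n-1}\subset M[\Ga,d]$, for any $v:zN\to\F^D$ we have
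\begin{equation}\label{eq:inj}
\sum_{z'\in zN}\sigma_{z'}v(z')\in J_{j,n-1}\quad\Longrightarrow\quad v=0.
\end{equation}

The elementary relations of level $n$ for the field $c_j$ are
$$\rho(u,a)=\sum_{y\in Y}\sigma_{uy}\big((A_{\omega(u)}a)(y)\big),\qquad u\text{ kept},~a\in\F^R\otimes\F^D.$$
The relation $\rho(u,a)$ is supported on $uYF$. We let $J_{j,n}$ be the span of $J_{j,n-1}$ and these relations. This completes the construction.

\subsection{The geometry of the relations}

\begin{prop}\label{prop:relations}
The following hold for all $j<n$ and all values of the fields.
\begin{enumerate}
\item Every $r\in J_{j,n}\setminus J_{j,n-1}$ has $|r|\ge\tau$.
\item Property \eqref{eq:iso} holds with $C_n=1+C_{n-1}(1+6|F||N|)$.
\item If $S\subset\Ga$ is finite and $G$-connected, then
$$\dim(J_{j,n}\cap M[S])\le\dim(J_{j,n-1}\cap M[S])+2^{-n}|S|.$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $r\in J_{j,n}$. Write $r=r'+r''$, where $r''\in J_{j,n-1}$ and $r'=\sum_{u\in U}\rho(u,a_u)$ with all $a_u\ne0$. Then $r'=\sum_z\sigma_zv(z)$, where $v=\sum_uuA_{\omega(u)}a_u$. Let $Z\subset UY$ be the set of sites at which $v$ is nonzero. By Lemma \ref{lem:kept}, $|Z|\ge\eta|UY|/2$.

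By the choice of $Y$, at most $\eta|UY|/4\le|Z|/2$ points $z\in Z$ have $zB\cap UY\ne\emptyset$. From the remaining points of $Z$ choose one in each coset of $N$ that they meet, and call the resulting set $Z_1$. Then
\begin{equation}\label{eq:z1}
|Z_1|\ge\frac{|Z|}{2|N|}\ge\frac{\eta\beta|U|}{4|N|}.
\end{equation}
The balls $zG^{2\ell}$ with $z\in Z_1$ are pairwise disjoint. The restriction of $r'$ to such a ball is $\sum_{z'\in zN}\sigma_{z'}v(z')$. This is supported on $zF\subset zG$, and by \eqref{eq:inj} it is not in $J_{j,n-1}$.

Say that $z\in Z_1$ is {\bf hit} if $\supp r$ meets $zG^\ell$, and let $p$ be the number of hit points. By \eqref{eq:iso} at height $n-1$, the element $r''$ is a sum of at most
$$C_{n-1}(|r|+|F||Z|)\le C_{n-1}(|r|+2|F||N||Z_1|)$$
elementary relations of lower levels. If $z$ is not hit, then $r''$ agrees with $r'$ on $zG^\ell$. So by Lemma \ref{lem:cross}, at least $\ell-1$ of these elementary relations are supported there. It follows that $|Z_1|-p\le\kappa|r|+2\kappa|F||N||Z_1|$. Since $2\kappa|F||N|\le1/2$, we obtain
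\begin{equation}\label{eq:hit}
|Z_1|\le2p+2\kappa|r|.
\end{equation}

Now $p\le|r|$, so $|Z_1|\le3|r|$. By \eqref{eq:z1},
\begin{equation}\label{eq:tau}
|r|\ge\tau|U|.
\end{equation}
This proves (1). It also gives $|U|\le|r|$. Moreover $|r''|\le|r|+|F||Z|\le(1+6|F||N|)|r|$, and (2) follows.

Applying \eqref{eq:tau} to $r=0$ shows that the family $(a_u)$, extended by zero, is a well-defined linear function of $r$. Its kernel is $J_{j,n-1}$. To prove (3), suppose $r\in M[S]$ and $U\ne\emptyset$. Then $|S|\ge\tau>|G^{2\ell}|$, so $S$ is not contained in any ball $zG^{2\ell}$. As $S$ is connected, it has at least $\ell$ points in $zG^{2\ell}$ for each hit point $z$. Thus $p\le|S|/\ell\le\kappa|S|$. By \eqref{eq:z1} and \eqref{eq:hit},
$$|U|\le\frac{16\kappa|N||S|}{\eta\beta}.$$
Each $a_u$ lies in a space of dimension $RD\le\beta D$. By Lemma \ref{lem:dim}, the families $(a_u)$ that arise from $J_{j,n}\cap M[S]$ form a space of dimension at most $32\kappa|N|D|S|/\eta\le2^{-n}|S|$.
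\end{proof}

\section{Groups with large products}\label{sec:large}

A tower of height $n$ defines an invariant law $\PP_n$ on $X^{n+1}$. Sample the fields in the order $c_n,c_{n-1},\dots,c_0$. Given the fields above it, $c_j$ is distributed by Haar measure on the annihilator of $J_{j,n}$ in $X$. In particular $c_n$ is iid uniform. Let $\mu_n$ be the law of $c_0$. Our goal is the following.

\begin{prop}\label{prop:large}
If $\Ga$ has large products then the measures $\mu_n$, taken over all towers of all heights, form a flexible family.
\end{prop}

Given the higher fields, the restriction of $c_j$ to a set $S$ is Haar distributed on the annihilator of $J_{j,n}\cap M[S]$. This has two immediate consequences.

First, all thresholds exceed 2. By Proposition \ref{prop:relations}(1), the values of $c_j$ at two distinct sites are therefore independent and uniform.

Second, let $1\le k\le n$, let $Y$ be the set of level $k$, and let $U$ be finite and $YY^{-1}$-connected. Then $U$ is $G$-connected for the set $G$ of every higher level. By Proposition \ref{prop:relations}(3), $\dim(J_{k,n}\cap M[U])\le|U|$. So the law of the level $k$ colors on $U$ is at most $2^{|U|}$ times the uniform law. In other words:
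\begin{equation}\label{eq:persist}
\text{Lemma \ref{lem:kept}(2) applies to every level of every tower.}
\end{equation}
This is the sense in which compressing the colors does no harm.

\begin{lem}\label{lem:local}
Fix a tower of height $n$, and $j\le n$, $m\in\N$, $\delta>0$. There is a finite set $L\ni1_\Ga$ with the following property. For each $S$ with $|S|\le m$, there is a function of the bits of $c_{j+1},\dots,c_n$ that the tower uses at the sites of $SL$, which equals $J_{j,n}\cap M[S]$ with probability at least $1-\delta$. The same function works under $\PP_{n'}$ for every extension of the tower to a height $n'\ge n$.
\end{lem}

\begin{proof}
We first show, by induction on $n$, that there is a finite set $L_0$ such that $J_{j,n}\cap M[S]$ is determined by the colors, marks and discarded sites of levels $j+1,\dots,n$ in $SL_0$.

Choose $G'$ such that all elementary relations of the tower are $G'$-small. Write $r\in J_{j,n}\cap M[S]$ as a sum of at most $C_nm$ elementary relations, and group them into clusters with overlapping supports. A cluster that misses $S$ has sum zero and can be dropped. So $J_{j,n}\cap M[S]$ is determined by the elementary relations supported on $S(G')^{C_nm}$. The relations $\rho(u,\cdot)$ of level $k$ are determined by the color of $u$, by whether $u$ is kept, by the marks on $uY$, and by the spaces $J_{j,k-1}\cap M[zF_j]$ for $z\in uY$. Here $Y$ and $F_j$ belong to level $k$. The induction hypothesis applies to these spaces, which proves the claim.

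Colors and marks are local functions of the fields. In deciding whether a site is discarded, ignore the bad sets of size at least $p$. This too gives a local function. By \eqref{eq:persist}, it makes an error somewhere in $SL_0$ with probability at most $nm|L_0|2^{-p}$, under any extension of the tower. Take $p$ large.
\end{proof}

\begin{lem}\label{lem:stable}
Fix a tower of height $n-1$, and $m\in\N$, $\delta>0$. If level $n$ has a sufficiently large threshold, then $\Delta_m(\mu_{n-1},\mu_n)\le\delta$.
\end{lem}

\begin{proof}
We prove the following by downward induction on $j\le n-1$. For all $m$ and $\delta$, if $\tau$ is large enough and $|S|\le m$, then the laws of $(c_j,\dots,c_{n-1})_S$ under $\PP_{n-1}$ and $\PP_n$ are within $\delta$.

If $\tau>m$ then $J_{j,n}\cap M[S]=J_{j,n-1}\cap M[S]$. So under both laws, given the higher fields, $(c_j)_S$ is Haar distributed on the annihilator of $J_{j,n-1}\cap M[S]$. This settles the case $j=n-1$. For $j<n-1$, apply Lemma \ref{lem:local} with $\delta/3$. Outside an event of probability $\delta/3$ under either law, this subspace is a fixed function of $(c_{j+1},\dots,c_{n-1})_{SL}$. Now use the induction hypothesis with $m|L|$ and $\delta/3$.
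\end{proof}

\begin{lem}\label{lem:mixing}
Every $\mu_n$ is uniformly mixing.
\end{lem}

\begin{proof}
We show by downward induction on $j$ that $(c_j,\dots,c_n)$ is uniformly mixing under $\PP_n$. This is clear for $j=n$. For $j<n$, write $J=J_{j,n}$ and $c=(c_{j+1},\dots,c_n)$. Let a finite set $F\subset\Ga$, $d\in\N$ and $\eps>0$ be given; these are unrelated to the data of the tower. Put $V_w=(c_j)_{wF,d}$ and $V'_w=c_{wF',d'}$. By martingale convergence we can choose $F'\supset F$ and $d'\ge d$ such that
$$H(V_{1_\Ga}\mid V'_{1_\Ga})\le H(V_{1_\Ga}\mid c)+\eps.$$

Choose $G\supset F$ such that all elementary relations are $G$-small. Let $W$ be finite and $G^{2\ell}$-separated, where $\ell$ is large. Each $r\in J\cap M[WF,d]$ splits as $\sum_wr_w$ with $r_w\in M[wF,d]$. By \eqref{eq:iso} and Lemma \ref{lem:cross}, there are at most $C_n|F||W|/(\ell-1)$ sites $w$ with $r_w\notin J$. Apply Lemma \ref{lem:dim} to the image of $J\cap M[WF,d]$ in $\bigoplus_wM[wF,d]/(J\cap M[wF,d])$. For $\ell$ large, independently of $W$, it gives
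$$\dim(J\cap M[WF,d])\le\sum_{w\in W}\dim(J\cap M[wF,d])+\eps|W|.$$
Taking expectations, $H((V_w)_{w}\mid c)\ge|W|(H(V_{1_\Ga}\mid c)-\eps)$. If $W$ is also separated enough for the induction hypothesis, then
$$H\big((V_w,V'_w)_{w}\big)\ge H\big((V'_w)_w\big)+H\big((V_w)_w\mid c\big)\ge|W|\big(H(V_{1_\Ga},V'_{1_\Ga})-3\eps\big).\qedhere$$
\end{proof}

\begin{lem}\label{lem:entropy}
Fix a tower of height $n-1$, a finite set $F_*\subset\Ga$ and $k\in\N$. Level $n$ can be chosen, with arbitrarily large threshold, so that
$$H_{\mu_n}(x_{ZF_*,k})\le9|Z|$$
for some nonempty finite set $Z\subset\Ga$.
\end{lem}

\begin{proof}
Take $d\ge k$ and $F_0\supset F_*$. Write $\Theta_j(z)=J_{j,n-1}\cap M[zF_j]$, and note that $\Theta_{n-1}(z)=0$. Once $F_j$ is chosen, $\Theta_j(1_\Ga)$ ranges over the finite set of subspaces of $M[F_j,d]$. By Lemma \ref{lem:local} and Fano's inequality, for $j=0,\dots,n-2$ in turn we can choose $F_{j+1}$ so large that
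\begin{equation}\label{eq:theta}
H\big(\Theta_j(1_\Ga)\mid(c_{j+1},\dots,c_{n-1})_{F_{j+1},d}\big)\le1/n
\end{equation}
under $\PP_n$, however the remaining data are chosen. Next take $\theta\le1/(3nD)$, and $b$ with $|N|^22^{-b}D\le1/n$. Choose the remaining data in any permitted way.

Choose $W$ with $|WY|\le(1+\theta)\beta|W|$ and put $Z=WY$. This is a union of cosets of $N$, and $|Z|\ge\beta|W|$. Let $\Omega$ record the level $n$ colors on $W$, the set $W'$ of kept sites in $W$, and the marks on $Z$. Then
$$H(\Omega)\le(s+1)|W|+|Z|\le6|Z|.$$
Put $V_j=(c_j)_{ZF_j,d}$. By the chain rule, it suffices to prove that for $0\le j<n$,
\begin{equation}\label{eq:step}
H(V_j\mid\Omega,V_{j+1},\dots,V_{n-1})\le3|Z|/n.
\end{equation}
We reveal $V_j$ in three steps, each of conditional entropy at most $|Z|/n$.

First reveal $\Theta_j(z)$ for all $z\in Z$. The bound follows from \eqref{eq:theta} and invariance.

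Second, reveal $\xi:Z\to\F^D$, defined by $\langle\xi(z),v\rangle=\langle c_j,\sigma_zv\rangle$ for $v \in \F^D$. Since $c_j$ annihilates the relations $\rho(u,a)$, the vector $\xi$ is orthogonal to $uA_{\omega(u)}a$ for all $u\in W'$ and all $a$. These vectors are determined by $\Omega$. By Lemma \ref{lem:kept}(1) they span a space of dimension $RD|W'|$. By Lemma \ref{lem:kept}(2), $\E|W'|\ge(1-1/|Y|)|W|$. Hence
$$H(\xi\mid\Omega)\le D\big(|Z|-R\,\E|W'|\big)\le D(2\theta\beta+2)|W|\le3\theta D|Z|\le|Z|/n.$$

If $z$ is marked, then $\xi(z)$ gives the values of $c_j$ on a basis of $M[zF_j,d]$ modulo $\Theta_j(z)$. As $c_j$ annihilates $\Theta_j(z)$, we now know $(c_j)_{zF_j,d}$. The set $zF_j$ depends only on the coset $zN$. So in the third step we need only reveal at most $D$ bits for each coset in $Z$ without a marked site. A given coset has no marked site with probability at most $|N|^22^{-b}$, since $c_n$ is iid uniform. This step therefore has conditional entropy at most $|Z|/n$, and \eqref{eq:step} follows.
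\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
There are countably many towers. The first condition in the definition of flexibility holds by Lemma \ref{lem:mixing} and the pairwise independence of sites.

For the second, let a tower of height $n-1$ and $k,m,\delta$ be given. By Proposition \ref{prop:sep} there is a finite set $Y_*$ with $\beta(Y_*)\ge9/\delta$. Apply Lemma \ref{lem:entropy} with $F_*=Y_*K_k$, taking the threshold large enough for Lemma \ref{lem:stable}. Then $\Delta_m(\mu_{n-1},\mu_n)\le\delta$, and
$$h_k(\mu_n)\le\frac{H_{\mu_n}(x_{ZY_*K_k,k})}{|ZY_*|}\le\frac{9}{\beta(Y_*)}\le\delta.\qedhere$$
\end{proof}

\section{Zero naive entropy is generic in a space of mixing actions}\label{sec:generic}

By Propositions \ref{prop:small} and \ref{prop:large}, every countably infinite group has a flexible family $\cC$. Let $\cW$ be its closure in the metric $\Delta$. This is a Polish space.

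\begin{prop}\label{prop:generic}
Every $\mu\in\cW$ is essentially free and mixing of all orders. The generic $\mu\in\cW$ has zero naive entropy, and the generic pair in $\cW\times\cW$ is disjoint.
\end{prop}

\begin{proof}
The condition $\mu\{x(g)=x(1_\Ga)\}=0$ for $g\ne1_\Ga$ is $\Delta$-closed, and it implies essential freeness. Let $A_1,\dots,A_p$ be cylinder sets. The number of sites on which $\bigcap_ig_iA_i$ depends is bounded independently of the $g_i$. So under $\Delta$-convergence the measures of these sets converge uniformly in the $g_i$. Hence mixing of all orders is $\Delta$-closed as well.

The set $\{\mu\in\cW:h_k(\mu)<1/k\}$ is open, and it is dense by flexibility. Since $h_k$ increases with $k$, a measure in all of these sets has zero naive entropy.

Let $O_k$ be the set of pairs in $\cW\times\cW$ all of whose joinings $(x,y)$ satisfy $I(x_{K_k,k};y_{K_k,k})<1/k$. It is open, because the joinings vary in a weak* compact space on which this mutual information is continuous. Given $(\mu,\nu)\in\cC\times\cC$, flexibility and Lemma \ref{lem:disjoint} provide $\mu'$ arbitrarily close to $\mu$ with $(\mu',\nu)\in O_k$. So $O_k$ is dense. The mutual information increases with $k$, so every pair in $\bigcap_kO_k$ is disjoint.
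\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:disjoint}]
Theorem \ref{thm:main} follows from Proposition \ref{prop:generic} and the Baire category theorem.

No measure in $\cW$ is disjoint from itself, so Proposition \ref{prop:generic} shows that $\cW$ has no isolated points. Mycielski's theorem \cite[Theorem 19.1]{kechris} says that a residual subset of the square of a nonempty perfect Polish space contains all pairs of distinct points of some Cantor set. We obtain a Cantor set of pairwise disjoint measures in $\cW$, all with zero naive entropy.

Let $\Ga\cc(X',\nu)$ be a pmp action on a standard probability space. Suppose a measure $\mu$ in the Cantor set has a non-product joining with $\nu$. Then there is a real mean-zero function $f_\mu\in L^2(\mu)$ whose conditional expectation $\phi_\mu\in L^2(\nu)$ under this joining is nonzero. For two such measures $\mu\ne\mu'$, form the relatively independent joining over $X'$ of the two joinings. It projects to a joining of $\mu$ and $\mu'$, which must be the product. So $\langle\phi_\mu,\phi_{\mu'}\rangle=\E(f_\mu f_{\mu'})=0$. Since $L^2(\nu)$ is separable, there are only countably many such $\mu$.
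\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bernoulli}]
Every Bernoulli shift is a factor of Haar measure on $X$, which is uniformly mixing. By Lemma \ref{lem:disjoint}, the action in Theorem \ref{thm:main} is therefore disjoint from all Bernoulli shifts. In particular it has no nontrivial Bernoulli factor. Seward \cite{seward} proved that every essentially free ergodic action of positive Rokhlin entropy has such a factor. So every essentially free factor of our action has zero Rokhlin entropy.
\end{proof}

\section{Weak containment}\label{sec:weak}

Let $\mathcal{B}\subset\Prob_\Ga(X)$ be the weak* closure of the set of factors of Bernoulli shifts. Bowen \cite[\S 10]{bowen} showed that zero Rokhlin entropy is generic in $\mathcal{B}$. For groups with small products, the construction of \S \ref{sec:small} stays inside $\mathcal{B}$ and gives a stronger conclusion.

\begin{cor}
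Suppose $\Ga$ has small products; for example, suppose it has an infinite amenable normal subgroup. Then the measures with zero naive entropy form a dense $G_\delta$ subset of $\mathcal{B}$ in the weak* topology.
\end{cor}

\begin{proof}
The family $\cC$ of Proposition \ref{prop:small} lies in $\mathcal{B}$. It is weak* dense there, because any finite-valued function on a Bernoulli shift can be approximated by a function of finitely many bits of an iid process. By flexibility, the open sets $\{\mu \in \mathcal{B}: h_k(\mu)<1/k\}$ are dense. Their intersection is the set in question.
\end{proof}

\begin{thebibliography}{GTWZ21}

\bibitem[Bar19]{bartholdi}
L.~Bartholdi, Amenability of groups is characterized by Myhill's theorem (with an appendix by D.~Kielak), \emph{J. Eur. Math. Soc.} 21 (2019).

\bibitem[Bow16]{bowen}
L.~Bowen, Zero entropy is generic, \emph{Entropy} 18 (2016), no.~6, 220. Section numbers refer to the arXiv version.

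\bibitem[Bur17]{burton}
P.~Burton, Naive entropy of dynamical systems, \emph{Israel J. Math.} 219 (2017). arXiv:1503.06360.

\bibitem[Dan16]{danilenko}
A.~I. Danilenko, Mixing actions of $0$-entropy for countable amenable groups, arXiv:1610.07285.

\bibitem[dJ81]{deljunco}
A.~del Junco, Disjointness of measure-preserving transformations, minimal self-joinings and category, in \emph{Ergodic Theory and Dynamical Systems I}, Progr. Math. 10, Birkh\"auser, 1981.

\bibitem[GTWZ21]{gtwz}
E.~Glasner, T.~Tsankov, B.~Weiss and A.~Zucker, Bernoulli disjointness, \emph{Duke Math. J.} 170 (2021).

\bibitem[Kec95]{kechris}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[NN93]{naor}
J.~Naor and M.~Naor, Small-bias probability spaces: efficient constructions and applications, \emph{SIAM J. Comput.} 22 (1993).

\bibitem[Neu54]{neumann}
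B.~H. Neumann, Groups covered by permutable subsets, \emph{J. London Math. Soc.} 29 (1954).

\bibitem[Pet12]{petridis}
G.~Petridis, New proofs of Pl\"unnecke-type estimates for product sets in groups, \emph{Combinatorica} 32 (2012).

\bibitem[Sew20]{seward}
B.~Seward, Positive entropy actions of countable groups factor onto Bernoulli shifts, \emph{J. Amer. Math. Soc.} 33 (2020), 57--101.

\bibitem[Slu26]{slutsky}
R.~Slutsky, A product-neighbourhood criterion for fixed price one, arXiv:2607.20273.

\bibitem[Tik12]{tikhonov}
S.~V. Tikhonov, Complete metric on mixing actions of general groups, arXiv:1207.5255.

\end{thebibliography}

\end{document}
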